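\documentclass[twocolumn,prl]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{\vert#1\rangle}
\newcommand{\etaf}{\eta_{\rightarrow}}
\newcommand{\etab}{\eta_{\leftarrow}}

\begin{document}

\title{Light storage at the optical-depth limit using a spatially graded control field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum networks need spin-wave memories that return short photons with little loss. Free-space memories are usually judged against an optimal efficiency that assumes one control waveform for all atoms. Here, we show theoretically that the wide-angle geometry used to filter noise in Autler-Townes splitting (ATS) memory can exceed this optimum, because a control beam arriving from the side can be graded along the cloud. At every optical depth $d$, we find the exact maximum efficiency over all space- and time-dependent controls, together with closed-form controls that attain it. For forward recall, the maximum is $\sin^2\!\Theta\,e^{-d(1-\sin\Theta)/2}$, where $4\Theta=d\cos\Theta$. It exceeds the uniform-control optimum at every $d$, and its asymptotic loss $\pi^2/d$ is at least four times smaller. For backward recall, the maximum is $[d/(d+4)]^2$. Both values are reached with 20-ns exponential pulses in rubidium. The shortest pulse compatible with such losses scales as $(\ln d)^2/d$ excited-state lifetimes.
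\end{abstract}

\maketitle

A quantum memory must accept short photons, release them on demand, and add almost no noise. The Autler-Townes splitting (ATS) protocol~\cite{ATS} meets these needs with modest resources. Saglamyurek \textit{et al.}~\cite{Source} used it to store 20-ns pulses containing 0.1 photons on average, with a noise probability of $3.3\times10^{-4}$ obtained by sending the control beam at $75^\circ$ to the probe. Their efficiency was $12.5\%$ at an optical depth $d\approx10$, and a later experiment in a condensate reached $30\%$~\cite{BEC}. Technical improvements can raise these numbers only so far. Re-absorption limits forward ATS recall to $38\%$ at $d=10$, and to $54\%$ at any depth~\cite{Source}.

One way to do better is to shape the control in time. Gorshkov \textit{et al.}~\cite{G0,G2,G4} showed that slow-light, Raman and fast resonant storage then share a common optimum, which has become the standard benchmark~\cite{Review}. With $d$ defined by the intensity transmission $e^{-d}$, its asymptotic loss is about $11.6/d$ for backward recall and several times more for forward recall. Optically dense media have delivered measured efficiencies of $92\%$ with slow light~\cite{Hsiao} and $94.6\%$ with optimized backward Raman recall~\cite{Guo}. The benchmark, however, assumes that every atom sees the same control waveform.

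A second way is to change the path of the probe. Cavity memories now reach $90\%$~\cite{Sun,Liu}, and a loop can return unabsorbed light for another pass~\cite{EEVI}. The time-reversed and coherently enhanced (TRACE) memory splits the probe and sends it into both ends of the cloud, with a theoretical efficiency of $[d/(d+4)]^2$ in the far-detuned adiabatic limit~\cite{TRACE}. All of these schemes place the photon in a resonator or an interferometer.

A third way is to make the medium inhomogeneous. Detuning gradients~\cite{GEM}, spatially chirped controls~\cite{Chirp} and control-intensity gradients~\cite{Liao} can all generate echoes. Position-dependent controls also improve continuous-wave frequency conversion~\cite{Juo}, for which Stefanatos \textit{et al.} found the optimum~\cite{Stef}. To our knowledge, the best efficiency of a memory under general control in space and time has not been determined.

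In this work, we determine it. We prove that a single-pass memory cannot exceed
\begin{align}
\etaf&=\sin^2\!\Theta\;e^{-d(1-\sin\Theta)/2},\qquad 4\Theta=d\cos\Theta, \label{fw}\\
\etab&=\left(\frac{d}{d+4}\right)^2, \label{bw}
\end{align}
for forward and backward recall, respectively, where $0<\Theta<\pi/2$. We then attain both values with one probe beam and no adiabatic approximation (Table~\ref{tab}). The two functions have appeared in other settings: Eq.~\eqref{fw} is also the optimum of the conversion problem of Ref.~\cite{Stef}, and Eq.~\eqref{bw} is the TRACE value. What is new is that they are the exact limits of a single-beam memory, and that they can be reached with fast pulses. Our results are analytical, and we report no experiment or simulation.

\begin{table}[b]
\caption{\textbf{Loss after storage and recall.} Leading term of $1-\eta$ at large optical depth. The second entry is a lower bound proved in the text.}
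\label{tab}
\begin{ruledtabular}
\begin{tabular}{lll}
Geometry & Control & $1-\eta$\\ \hline
Forward & ATS pulses~\cite{Source} & $\geq0.46$\\
Forward & best uniform~\cite{G2} & $\geq4\pi^2/d\approx39.5/d$\\
Forward & graded (this work) & $\pi^2/d\approx9.9/d$\\
Backward & best uniform~\cite{G2} & $\approx11.6/d$\\
Backward & graded (this work) & $8/d$\\
Two-sided & TRACE~\cite{TRACE} & $8/d$
\end{tabular}
\end{ruledtabular}
\end{table}

We consider stationary $\Lambda$-type atoms prepared in $\ket{g}$, with a weak probe on $\ket{g}\to\ket{e}$ and a control on $\ket{s}\to\ket{e}$. The position $x\in[0,d]$ is the optical depth that the probe has traversed. The retarded time $t$ is in units of the excited-state lifetime $1/\Gamma$. The probe $E$, optical coherence $P$ and spin wave $S$ obey the usual one-dimensional Maxwell-Bloch equations~\cite{G2},
\begin{equation}
\begin{gathered}
2\partial_xE=-P,\qquad 2\partial_tP=-P+E-\Omega S,\\
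2\partial_tS=\Omega^*P ,
\end{gathered}
\label{MB}
\end{equation}
where $\Omega$ is the Rabi frequency in units of $\Gamma$. (The optical depth of Ref.~\cite{G2} is our $d/2$.) A co-propagating control gives $\Omega=\Omega(t)$, which we call uniform. When the control crosses an elongated cloud from the side, different parts of its cross-section address different slices, so that $\Omega(x,t)$ can be chosen freely. The control's carrier wave vector is absorbed into $S$, and recall is assumed to be phase matched. Equations~\eqref{MB} imply the local balance
\begin{equation}
\partial_t\big(|P|^2+|S|^2\big)+\partial_x|E|^2=-|P|^2. \label{bal}
\end{equation}
The evolution is therefore a linear contraction, and its solutions are unique.

A probe $E(0,t)=f(t)$ of unit norm enters the initially empty memory during $t\leq0$. We omit the holding interval and let read-out occupy $t>0$, with no further input. For backward recall, the stored excitation is first reflected, $x\to d-x$. The efficiency is $\eta=\int_0^\infty|E(d,t)|^2dt$. With the reservoirs in vacuum, the memory is a pure-loss channel~\cite{G2}, so the same $\eta$ describes single photons and weak laser pulses.

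To begin, we prove that no control can exceed Eqs.~\eqref{fw} and \eqref{bw}. Let $A(x)$ and $C(x)$ be the $L^2$ norms of $E(x,\cdot)$ over $t<0$ and $t>0$. Since $P=-2\partial_xE$, the Cauchy-Schwarz inequality gives
\begin{equation}
\int_{t<0}|P|^2dt\geq4A'^2,\qquad \int_{t>0}|P|^2dt\geq4C'^2, \label{CS}
\end{equation}
where primes denote $x$ derivatives. Any change of the field along the cloud thus costs spontaneous emission. Integrating Eq.~\eqref{bal} over the cloud and the writing stage bounds the stored excitation $N$ by
\begin{equation*}
N\leq1-A(d)^2-\frac4d\,[1-A(d)]^2\leq\frac{d}{d+4}.
\end{equation*}
For read-out, $C(0)=0$ and $C(d)^2=\eta$ similarly give $\eta+4\eta/d\leq N$. Together these prove $\eta\leq\etab$.

Forward recall is more constrained, because each slice can emit only what it has absorbed. Integrating Eq.~\eqref{bal} over all time at fixed $x$ gives
\begin{equation}
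(A^2+C^2)'\leq-4(A'^2+C'^2). \label{local}
\end{equation}
We set $(A,C)=r(\cos\theta,\sin\theta)$, with $r(0)=1$ and $\theta(0)=0$, and define $u=-r'/r$. Equation~\eqref{local} becomes
\begin{equation*}
\theta'^2+(\tfrac14-u)^2\leq\tfrac1{16}.
\end{equation*}
In particular $u\leq1/2$, so $r$ never vanishes. Projecting onto the unit vector $(\cos\Theta,\sin\Theta)$ yields
\begin{equation}
\theta'\cos\Theta+(\tfrac14-u)\sin\Theta\leq\tfrac14, \label{proj}
\end{equation}
which integrates to
\begin{equation*}
\ln r(d)\leq\frac d4\left(\frac1{\sin\Theta}-1\right)-\theta(d)\cot\Theta .
\end{equation*}
By concavity, $\ln\sin\theta(d)\leq\ln\sin\Theta+[\theta(d)-\Theta]\cot\Theta$. Adding these two inequalities and using $4\Theta=d\cos\Theta$, we obtain $\ln C(d)\leq\ln\sin\Theta-d(1-\sin\Theta)/4$. This proves $\eta\leq\etaf$. For large $d$, we have $\pi/2-\Theta=2\pi/d+O(d^{-2})$, and so $1-\etaf=\pi^2/d+O(d^{-2})$.

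Only Eqs.~\eqref{bal} and \eqref{CS} entered these arguments. The bounds therefore survive arbitrary one- and two-photon detunings that depend on $x$ and $t$, as in Raman and gradient-echo memories. They also hold for inhomogeneous lines, provided that $d$ is the depth with all atoms on resonance. Indeed, frequency classes with normalized weights $w_j$ obey $2\partial_xE=-\sum_j\sqrt{w_j}P_j$, and their loss $\sum_j|P_j|^2$ is again at least $4|\partial_xE|^2$.

We now construct controls that reach the bounds. Equality in Eq.~\eqref{CS} requires the probe to keep its temporal shape while it is absorbed. We impose this behavior and solve for $\Omega$, applying to each slice the impedance-matching idea developed for cavities~\cite{FYL,Dilley}. For $B\geq1$, we call a pulse \emph{$B$-limited} if it is continuous and piecewise smooth, has $f(0)=0$, and satisfies
\begin{equation}
|f(t)|^2<B\,F(t),\qquad F(t)=\int_{-\infty}^t|f|^2dt', \label{lim}
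\end{equation}
for all $t\leq0$. It suffices that the logarithmic growth rate of the intensity be bounded by a number below $B$. The phase and the steepness of the trailing edge are unrestricted.

First, we treat writing. Choose a continuous profile $q(x)\geq B$, and define $a(x)$ and $v(x)$ by
\begin{equation*}
v=-2a'=\frac{a}{1+q},\qquad a(0)=1 .
\end{equation*}
For any $B$-limited input, the control
\begin{equation}
\Omega(x,t)=\frac{q f-2\dot f}{\sqrt{qF-|f|^2}}\;e^{-i\chi} \label{ctrl}
\end{equation}
produces the exact solution
\begin{equation}
E=af,\quad P=vf,\quad S=v\sqrt{qF-|f|^2}\,e^{i\chi}. \label{sol}
\end{equation}
Here $\partial_t\chi={\rm Im}(f^*\dot f)/(qF-|f|^2)$ and $\chi(x,0)=0$, so $\chi$ vanishes for real pulses. The square roots are positive by Eq.~\eqref{lim}. The first two of Eqs.~\eqref{MB} follow from $v=-2a'$ and $a-v=qv$. After multiplication by $S^*$, both sides of the third equal $v^2(q|f|^2-2\dot f^*f)$. At $t=0$ the optical coherence vanishes, and the stored spin wave is $\sqrt{n(x)}$, where
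\begin{equation}
n=qv^2=v(a-v). \label{n}
\end{equation}
This spin wave does not depend on the pulse shape.

For read-out we use time reversal, as in Ref.~\cite{G2}. Let $g(t)$ be a normalized target mode for which $g^*(-t)$ is $B$-limited. Construct Eqs.~\eqref{ctrl} and \eqref{sol} for the input $g^*(-t)$ with the same $q$, and let hats denote these functions evaluated at $(d-x,-t)$. We apply the read-out control $\hat\Omega^*$. Substitution in Eqs.~\eqref{MB} shows that the read-out fields satisfy
\begin{equation*}
\partial_x(E\hat E)=\partial_t(P\hat P-S\hat S).
\end{equation*}
We integrate this identity over the cloud and over $t>0$, using $E(0,t)=0$, $P(x,0)=0$, $\hat E(d,t)=g^*(t)$, and the decay of $\hat P$ and $\hat S$ as $t\to\infty$. The recalled amplitude $M=\int_0^\infty g^*E(d,t)\,dt$ in the two directions is then
\begin{equation}
M_\rightarrow=\int_0^d\!\sqrt{n(x)n(d-x)}\,dx,\quad M_\leftarrow=\int_0^d\! n\,dx, \label{M}
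\end{equation}
and $\eta\geq M^2$. It remains to choose $q(x)$.

For forward recall, let $0<\beta\leq\alpha<\pi/4$ solve
\begin{equation*}
\tan\alpha=B\tan\beta,\qquad \tfrac d4\sin2\beta+2\alpha=\tfrac\pi2 .
\end{equation*}
There is exactly one solution, since the left side of the second equation rises monotonically from zero to above $\pi/2$ as $\alpha$ goes from $0$ to $\pi/4$. We take
\begin{equation}
q(x)=\cot\beta\,\cot\varphi,\qquad \varphi=\alpha+\tfrac x4\sin2\beta. \label{qf}
\end{equation}
The angle $\varphi$ runs from $\alpha$ to $\pi/2-\alpha$, so $q\geq\cot\beta\tan\alpha=B$. With $G=e^{-(x/2)\sin^2\beta}/\cos(\alpha-\beta)$, differentiation confirms that
\begin{gather*}
a=G\cos(\varphi-\beta),\qquad v=G\sin\beta\sin\varphi,\\
a-v=G\cos\beta\cos\varphi .
\end{gather*}
Hence $n=G^2\varphi'\sin2\varphi$. The factor $\sin2\varphi$ is symmetric under $x\to d-x$, and $G(x)G(d-x)$ is constant. Equation~\eqref{M} therefore gives
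\begin{equation}
M_\rightarrow=\frac{\cos2\alpha}{\cos^2(\alpha-\beta)}\,e^{-(d/2)\sin^2\beta}. \label{Mf}
\end{equation}
For $B=1$ we have $\alpha=\beta$ and $\Theta=\pi/2-2\beta$, so that $M_\rightarrow^2=\etaf$.

For backward recall, suppose that $x_0=d-(1+B)\ln B\geq0$, and take
\begin{equation}
q(x)=B+\tfrac12\max(x_0-x,0). \label{qb}
\end{equation}
Then $v$ equals $v_0=2/(x_0+2+2B)$ up to $x_0$, and $v_0e^{-(x-x_0)/(2+2B)}$ beyond it. The transmitted energy is $a(d)^2=v_0^2(1+B)^2/B$, and the scattered energy is $\int v^2dx=v_0^2[x_0+(1+B)(1-1/B)]$. Their sum is $2v_0$, which leaves
\begin{equation}
M_\leftarrow=1-\frac{4}{d+(1+B)(2-\ln B)}. \label{Mb}
\end{equation}
For $B=1$ this gives $M_\leftarrow^2=\etab$. Both bounds are thus attained at every $d$ and for every 1-limited input. Since $M^2$ already saturates the bound on $\eta$, all of the recalled light is in the chosen mode $g$. That mode may have several peaks with arbitrary phases, so temporal beam splitting~\cite{Source} costs no efficiency as long as $g^*(-t)$ is 1-limited.

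The control is particularly simple for a rising exponential, $|f|^2\propto e^{bt}$, that ends with a rapid fall. During the rise, Eq.~\eqref{ctrl} reduces to the static profile
\begin{equation*}
\Omega(x)=\sqrt{b\,[q(x)-b]} .
\end{equation*}
During the fall, it gives a closing pulse whose area tends to $2\arcsin\sqrt{b/q(x)}<\pi$ as the fall becomes abrupt. On the rubidium D2 line, $1/\Gamma=26.2$~ns, and such a pulse with a full width at half maximum of 20~ns has $b=0.91$. It is therefore 1-limited. At $d=10$ we find $\Theta=1.1105$ and $\etaf=47.7\%$. The required static Rabi frequency falls from $2\pi\times24$~MHz at the entrance to $2\pi\times1.8$~MHz at the exit. For pulses that rise twice as fast ($B=2$), Eq.~\eqref{Mf} still guarantees $45.5\%$. At $d=100$, the forward limit is $90.9\%$.

Second, we compare these values with the best uniform control. We use the following result from Secs.~III and IV of Ref.~\cite{G2}. Put $y=x/4$ and $Y=d/4$, and let $K$ be the operator on $L^2[0,Y]$ with kernel
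\begin{equation*}
K(y,y')=e^{-y-y'}I_0\big(2\sqrt{yy'}\big),
\end{equation*}
where $I_\nu$ is a modified Bessel function. Under uniform control, the probability of writing into a normalized spin wave $\psi$ is at most $\langle\psi|K|\psi\rangle$. The probability of retrieving it forward is at most $\langle\psi|RKR|\psi\rangle$, where $R$ reflects the cloud. Complete retrieval and its time reverse attain these values.

The best uniform forward efficiency is therefore $\eta_{\rm u}=\|K^{1/2}RK^{1/2}\|^2$. The power series of $I_0$ gives $K=\sum_{m\geq0}|h_m\rangle\langle h_m|$ with $h_m=e^{-y}y^m/m!$. It follows that $\eta_{\rm u}=\|H\|^2$, where
\begin{equation}
H_{lm}=\langle h_l|R|h_m\rangle=p_{l+m+1},\qquad p_j=e^{-Y}\frac{Y^j}{j!}. \label{H}
\end{equation}
The Hilbert-Schmidt norm of this matrix bounds the efficiency by
\begin{equation}
\eta_{\rm u}\leq\sum_jjp_j^2=\frac d4\,e^{-d/2}I_1(d/2). \label{HS}
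\end{equation}
At $d=10$, no uniform control can exceed $41.0\%$, whatever the probe shape. Both graded examples above lie beyond this value.

The advantage is strict at every depth. Because $H$ is compact, $\eta_{\rm u}$ is attained, for instance with ideal $\pi$ pulses and a suitable probe. Suppose that $\eta_{\rm u}=\etaf$. Equality in Eq.~\eqref{proj} makes $u$ and $\theta'>0$ constant, so $A=e^{-ux}\cos(\theta'x)$. Equality in Eq.~\eqref{CS} gives $E=A(x)f(t)$ for $t<0$. For uniform $\Omega$, the first and third of Eqs.~\eqref{MB} then make both $P$ and $S$ equal to $A'(x)$ times a function of time. The second equation forces $A'/A$ to be constant, which is a contradiction.

At large depth, the advantage in loss is at least fourfold. Set $w=Y^{2/3}$, and let $H^\circ$ retain only the entries of $H$ for which $j=l+m+1$ satisfies $|j-Y|\leq w$. Each antidiagonal has norm $p_j$, so $\|H-H^\circ\|\leq\epsilon=\sum_{|j-Y|>w}p_j$. This Poisson tail decays faster than any power of $Y$. For all integers $m$, define
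\begin{equation*}
c_m=\cos\!\big[\kappa(m+\tfrac12)-\tfrac Y2\sin\kappa\big],\qquad \kappa=\frac{\pi}{Y+6w}.
\end{equation*}
The identity $\sum_jp_je^{i\kappa j}=\exp[Y(e^{i\kappa}-1)]$ gives
\begin{equation*}
\sum_{j\geq0}p_j\,c_{j-1-m}=\lambda c_m,\qquad \lambda=e^{-Y(1-\cos\kappa)}.
\end{equation*}
For large $Y$, we have $c_m\geq Y^{-1/3}$ throughout $-2w-1\leq m\leq Y+w$. On the support of $H^\circ$, where $0\leq m\leq Y+w$, every term of the last sum with $|j-Y|\leq w$ is thus positive. Consequently,
\begin{equation*}
(H^\circ c)_m\leq\lambda c_m+\epsilon\leq(\lambda+\epsilon Y^{1/3})\,c_m .
\end{equation*}
Schur's test for nonnegative symmetric matrices yields $\|H\|\leq\lambda+\epsilon(1+Y^{1/3})$, and hence
\begin{equation}
1-\eta_{\rm u}\geq\frac{4\pi^2-o(1)}{d}. \label{four}
\end{equation}
Grading therefore cuts the optical depth needed for a given small forward loss by a factor of at least four. The resulting loss $\pi^2/d$ is also below the $11.6/d$ of optimal uniform \emph{backward} recall.

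Third, we turn to pulses much shorter than the excited-state lifetime. For backward recall, Eq.~\eqref{Mb} shows that the loss remains $[8+o(1)]/d$ whenever $B\ll d/\ln d$. At $d=100$ and $B=10$, which corresponds to a 2.6-ns rise time in rubidium, it guarantees more than $91.8\%$, against a limit of $92.5\%$.

Forward recall covers the same range with a different profile. Assume that $d>1$ and $D=d-4(1+B)\ln d>0$. Set $\tan\vartheta_0=1/d$ and $k=(\pi/2-2\vartheta_0)/D$, and define $\vartheta(x)$ by
\begin{equation*}
x=\frac d2+\frac{\vartheta-\pi/4}{k}+2(1+B)\ln\tan\vartheta .
\end{equation*}
This angle rises from $\vartheta_0$ to $\pi/2-\vartheta_0$, and $\vartheta(d-x)=\pi/2-\vartheta(x)$. Differentiation shows that $\vartheta'\leq k$ and
\begin{equation*}
\xi\equiv2\vartheta'(\tan\vartheta+\cot\vartheta)=\frac{4\vartheta'}{\sin2\vartheta}\leq\frac1{1+B}.
\end{equation*}
We choose $a=\cos\vartheta/\cos\vartheta_0$. Then $1/(1+q)=2\vartheta'\tan\vartheta\leq\xi$, so $q\geq B$, and Eq.~\eqref{n} gives $n\geq\vartheta'\sin2\vartheta\,(1-2\vartheta'\tan\vartheta)$. Using $\sqrt{1-\xi}\geq1-\xi/(2-\xi)$ in Eq.~\eqref{M}, we find
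\begin{align*}
M_\rightarrow&\geq\int_{\vartheta_0}^{\pi/2-\vartheta_0}\!\sin2\vartheta\,\sqrt{1-\xi}\;d\vartheta\\
&\geq\cos2\vartheta_0-2\pi k\,\frac{1+B}{1+2B}.
\end{align*}
Since $1-\eta\leq2(1-M_\rightarrow)$, it follows that
\begin{equation}
1-\eta\leq\frac{2+2B}{1+2B}\,\frac{\pi^2}{d-4(1+B)\ln d}+\frac4{d^2}. \label{fast}
\end{equation}
The right side is $[\pi^2+o(1)]/d$ for $1\ll B\ll d/\ln d$. Slower pulses are included, because a $B$-limited pulse satisfies Eq.~\eqref{lim} for every larger $B$. Some pulses, such as Gaussians, violate Eq.~\eqref{lim} in their far leading tail. For these we use the control of a $B$-limited approximation, and by contractivity an $L^2$ error $\delta$ changes $M$ by at most $\delta$.

Finally, we show that this speed cannot be improved in scaling. Let the input be confined to $[-T,0]$, and let the control be arbitrary. For $s>0$, define $\|E\|_s^2=\int_{-T}^0|E|^2e^{-2st}dt$. Equations~\eqref{MB} give $\partial_t(|P|^2+|S|^2)\leq|P||E|$. Multiplying by the weight and integrating by parts yields $\|P\|_s\leq\|E\|_s/(2s)$, and therefore $\partial_x\|E\|_s\geq-\|E\|_s/(4s)$. The weight lies between 1 and $e^{2sT}$, so a fraction of at least $e^{-2sT-d/(2s)}$ of the input leaves the cloud before $t=0$. Optimizing over $s$, we obtain
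\begin{equation}
1-\eta\geq e^{-2\sqrt{dT}} \label{speed}
\end{equation}
for either recall direction. A loss of order $1/d$ thus requires $T\geq[1-o(1)](\ln d)^2/(4d)$.

Conversely, suppose that $T\gg(\ln d)^2/d$. By shrinking the window if necessary, we may assume that $T\leq1$. Then $B=4\ln d/T$ satisfies $1\ll B\ll d/\ln d$. An exponential of rate $3B/4$ with a rapid final fall is $B$-limited, and its part before $-T$ has norm $O(d^{-3/2})$. Removing that part leaves the losses $\pi^2/d$ and $8/d$ unchanged to leading order. The threshold duration therefore scales as $(\ln d)^2/(d\,\Gamma)$.

An experiment would have to deal with three matters outside this analysis. The first is beam shaping. For exponential pulses, each stage needs only two fixed beam profiles in the limit of an abrupt edge, but other shapes need waveforms that vary along the cloud. The probe mode must be known in advance. The second is noise. The model omits stray control light and four-wave mixing, so we make no prediction of a noise floor, although forward recall keeps the geometry in which Ref.~\cite{Source} found the former small and the latter unmeasurable. The third is storage time. Spin decoherence lowers the efficiencies given here, and a wide angle makes the spin wave sensitive to atomic motion. A condensate~\cite{BEC}, or Raman pulses that cancel the spin-wave momentum during the hold~\cite{Jiang}, can reduce this sensitivity.

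In conclusion, we have found the exact efficiency limits of a single-pass $\Lambda$-type memory under arbitrary control in space and time, and explicit controls that reach them. Forward recall improves on every uniform-control protocol at every optical depth, with at least four times less loss at large depth. The limits remain accessible at speeds within a logarithmic factor of the collective emission rate. A wide control angle, already useful for rejecting noise, thus also gives access to the highest efficiency that the atoms allow.

\end{document}
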